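\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumitem,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{con}[theorem]{Conjecture}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\iso}{Iso}
\DeclareMathOperator{\kker}{Ker}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bLa}{\mathbf{\Lambda}}
\newcommand{\bD}{\mathbf{\Delta}}
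\newcommand{\bGa}{\mathbf{\Gamma}}
\newcommand{\step}[2]{\begin{center}\textbf{Step #1:} #2\end{center}}

\begin{document}

\begin{center}
\large{Limits of discrete cocompact actions and their fundamental groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $X_n$ be proper geodesic spaces with discrete groups of isometries whose quotients have uniformly bounded diameter, and let $X$ be their pointed Gromov--Hausdorff limit. We prove that if $\iso(X)$ is a Lie group, or only a pro-Lie group, then every $\delta$-cover of $X$ is a limit of regular covers of the spaces $X_n$. If $X$ is also semi-locally simply connected, then every finitely generated subgroup of $\pi_1(X)$ embeds in a quotient of $\pi_1(X_n)$ for large $n$. An example shows that the hypothesis on $\iso(X)$ cannot be dropped.

We also prove that a limit of almost homogeneous spaces with bounded first Betti number is a Lie group, which is contractible if the Betti numbers vanish. These results settle two conjectures of Zamora.
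\end{abstract}

\section{Introduction}

We call a sequence of proper geodesic spaces $X_n$ \textit{uniformly cocompact} if there are $D>0$ and discrete groups $G_n\leq\iso(X_n)$ with $\diam(X_n/G_n)\leq D$ for all $n$. Following Zamora \cite{Z}, the spaces are \textit{almost homogeneous} if the groups can be chosen so that these diameters tend to $0$. Convergence of spaces always refers to the pointed Gromov--Hausdorff topology.

\begin{example}
The universal covers of a sequence of closed Riemannian manifolds of diameter at most $D$ form a uniformly cocompact sequence.
\end{example}

A non-compact limit can have loops that the approximating spaces lack. For instance, rescaled Berger spheres converge to $\mathbb{S}^1\times\R^2$. Sergio Zamora showed that discrete, almost transitive symmetry prevents this \cite[Theorem 1.5]{Z}.

\begin{theorem}\label{thm:zamora}
(Zamora) A limit $X$ of almost homogeneous spaces $X_n$ is a nilpotent group with an invariant metric. When $X$ is semi-locally simply connected, it is a sub-Finsler Lie group, and $\pi_1(X)$ embeds in a quotient of $\pi_1(X_n)$ for all large $n$.
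\end{theorem}

He proposed two extensions \cite[Conjectures 1.13 and 1.14]{Z}.

\begin{con}\label{con}
(Zamora) A limit $X$ of simply connected proper geodesic spaces $X_n$ is simply connected in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item The sequence is uniformly cocompact, $X$ is semi-locally simply connected, and $\iso(X)$ is a Lie group.
\item The spaces $X_n$ are almost homogeneous.
\end{enumerate}
\end{con}

Jiayin Pan and Xiaochun Rong obtained (a) for manifolds of non-negative Ricci curvature (see \cite{PR} and the introduction of \cite{W2}). The strongest general result we know of is due to Jikang Wang \cite{W2}.

\begin{theorem}\label{thm:wang}
(Wang) In case (a), let $G$ be an equivariant limit of the groups $G_n$. Then the identity component of $G$ is nilpotent, and if $T$ is its maximal torus, $X/T$ is simply connected.
\end{theorem}

We prove both parts of the conjecture, and extend the last assertion of Theorem \ref{thm:zamora} to uniformly cocompact sequences.

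A locally compact group $G$ is \textit{pro-Lie} if every identity neighborhood contains a compact normal subgroup $K$ such that $G/K$ is a Lie group, possibly disconnected. This property passes to closed subgroups. For $\delta>0$, let $\pi_1^\delta(X)$ be the quotient of $\pi_1(X)$ by the normal subgroup generated by the loops lying in open balls of radius $\delta$. It is the Galois group of the $\delta$\textit{-cover} $\tilde X^\delta\to X$ of Sormani and Wei \cite{SW1}. Let $\pi_1^\delta(X;R)$ be the subgroup generated by the deck transformations that move some point a distance at most $R$. As $R$ grows, these normal subgroups exhaust $\pi_1^\delta(X)$.

\begin{theorem}\label{thm:main}
Let $(X_n,p_n)$ be a uniformly cocompact sequence converging to $(X,p)$. Assume that $\iso(X)$ is pro-Lie, or only that every equivariant limit of a subsequence of the groups $G_n$ is pro-Lie. Then for each $\delta>0$ there are connected regular covers $\tilde X_n\to X_n$, with Galois groups $L_n$, such that:
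\begin{enumerate}[label=(\roman*)]
\item The spaces $\tilde X_n$ converge to $\tilde X^\delta$.
\item For each $R>0$ and all large $n$, the group $L_n$ has a normal subgroup isomorphic to $\pi_1^\delta(X;R)$.
\end{enumerate}
\end{theorem}

\subsection{Lower semi-continuity of $\pi_1$}

If $X$ is semi-locally simply connected, then by cocompactness $\tilde X^\delta$ is its universal cover for small $\delta$. Since $L_n$ is a quotient of $\pi_1(X_n)$, we get the following, which contains Conjecture \ref{con}(a).

\begin{corollary}\label{cor:pi1}
In Theorem \ref{thm:main}, assume $X$ is semi-locally simply connected. Then each finitely generated subgroup of $\pi_1(X)$ embeds in a quotient of $\pi_1(X_n)$ for all large $n$. If $\pi_1(X)$ is normally generated by loops of bounded length, then it is itself a normal subgroup of such a quotient. In particular, if the spaces $X_n$ are simply connected, so is $X$.
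\end{corollary}

Ricci limit spaces are semi-locally simply connected \cite{W1}, and their isometry groups are Lie groups \cite{CN}. This gives the following application.

\begin{corollary}
Let $M_n$ be closed Riemannian $m$-manifolds with $\mathrm{Ric}\geq-(m-1)$ and diameter at most $D$. Then every pointed limit of their universal covers is simply connected.
\end{corollary}

\subsection{Almost homogeneous spaces}

For almost homogeneous spaces, no assumption on the limit is needed. Let $b_1(Y)$ be the supremum of the integers $k$ for which $\pi_1(Y)$ surjects onto $\Z^k$. The next result contains Conjecture \ref{con}(b).

\begin{theorem}\label{thm:betti}
Let $X$ be a limit of almost homogeneous spaces $X_n$, and assume $b:=\liminf_n b_1(X_n)$ is finite. Then $X$ is a connected nilpotent Lie group with an invariant metric, homeomorphic to $\mathbb{T}^a\times\R^d$ with
\begin{equation}\label{eq:betti}
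a\leq b+\max\{0,\ d(d-3)/2\}.
\end{equation}
If $b=0$, then $a=0$ and $X$ is contractible.
\end{theorem}

The nilmanifolds in \cite[Example 1.10]{Z} have $b=d=4$ and $a=6$, so (\ref{eq:betti}) can be an equality.

\subsection{Sharpness of the hypotheses}

One would like to have Corollary \ref{cor:pi1} with no condition on the isometry group. This is false, even for polyhedra.

\begin{theorem}\label{thm:example}
There is a uniformly cocompact sequence of simply connected, locally finite, piecewise Euclidean complexes that converges to a locally finite complex which is not simply connected.
\end{theorem}

The Berger spheres show that discreteness is needed. By \cite[Example 1.10]{Z}, the group $\pi_1(X)$ need not be a quotient of $\pi_1(X_n)$. Finally, one cannot take $R=\infty$ in Theorem \ref{thm:main}.

\begin{example}
Let $A$ be Abels' finitely presented group with center $\Z[1/2]$ \cite{Ab}, and $Y$ its Cayley complex. The spaces $X_n:=Y/2^{-n}\Z$, with the actions of $A/2^{-n}\Z$, converge to $X:=Y/\Z[1/2]$, and the limit group is discrete. The group $\pi_1(X)=\Z[1/2]$ does not embed in a quotient of $\pi_1(X_n)\cong\Z$.
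\end{example}

\subsection{Summary}

Section \ref{sec:prelim} collects the tools we use. The deep input is the theory of approximate groups of Breuillard--Green--Tao \cite{BGT}, in the form given in \cite{Z}.

In Section \ref{sec:malcev} we write the groups $G_n$, modulo small finite subgroups, as quotients of lattices in groups $N_n\rtimes F$. Here $F$ is a fixed free group, and the $N_n$ are nilpotent Lie groups whose structure constants converge. For connected limit groups this is the construction of \cite[Sections 6--8]{Z}; see also \cite{NSZ} for small subgroups and \cite{W3} for related nilpotent models.

Section \ref{sec:lift} contains the main new step. To lift the groups $G_n$ to a cover, infinitely many relations have to hold in $N_n\rtimes F$, while convergence gives only finitely many at a time. These relations are polynomial equations in finitely many variables, so Hilbert's basis theorem closes the gap. The same mechanism makes linear groups equationally Noetherian \cite{BMR}.

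In Section \ref{sec:covers} we turn the lifted groups into covering spaces, by a variant of the gluing in \cite[Appendix]{FY} and \cite[Section 2]{Z}, and prove Theorem \ref{thm:main}. Sections \ref{sec:ah} and \ref{sec:example} contain the proofs of Theorems \ref{thm:betti} and \ref{thm:example}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ultralimits}

Fix a non-principal ultrafilter $\alpha$ on $\mathbb{N}$. A statement holds for $\alpha$\textit{-large} $n$ if it holds on a set belonging to $\alpha$. The ultraproduct of sets $S_n$ is written $\bS$. Sets, groups and maps that arise as ultraproducts are called \textit{internal}. By \L o\'s's theorem, a first order statement about internal objects is true if and only if it is true for $\alpha$-large $n$.

We use the words \textit{bounded} and \textit{infinitesimal}, and the symbols $O(\cdot)$ and $o(\cdot)$, in their usual sense in ${}^*\R$. The standard part of a bounded vector $x$ is $\st(x)$. Words, generating sets and presentations of internal groups are understood internally, so exponents range over ${}^*\Z$.

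\subsection{Approximations of groups}

All locally compact groups below are second countable. The identity component of $G$ is $G_0$.

\begin{definition}
An \textit{approximation} of a locally compact group $G$ consists of groups $G_n$, a subgroup $\bG_b$ of their ultraproduct $\bG$, and a surjective morphism $\sigma:\bG_b\to G$, such that:
\begin{enumerate}[label=\textbf{A.\arabic*}]
\item\label{A1} Whenever $C\subset U\subset G$ with $C$ compact and $U$ open, there is an ultraproduct $\bS$ of finite sets with $\sigma^{-1}(C)\subset\bS\subset\sigma^{-1}(U)$.
\item\label{A2} Some internal subset of $\bG_b$ generates $\bG$.
\end{enumerate}
\end{definition}

Composing $\sigma$ with the quotient by a compact normal subgroup of $G$ gives another approximation. So does dividing $\bG$ by an internal normal subgroup contained in $\kker\sigma$.

\begin{example}\label{ex:limit}
Let $(X_n,p_n)$ be a uniformly cocompact sequence converging to $(X,p)$, and identify $X$ with the ultralimit. Let $\bG_b$ consist of the sequences with $d(g_np_n,p_n)$ bounded, and let $\sigma(g)\in\iso(X)$ be the ultralimit of the isometries $g_n$. The image $G$ of $\sigma$ is closed, it is the equivariant limit of a subsequence \cite[Proposition 3.6]{FY}, and $\diam(X/G)\leq D$.

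The map $\sigma$ is an approximation of $G$. Indeed, let $\varphi_n:G_n\to G$ be maps realizing the convergence along $\alpha$. Given $C\subset U$, choose an open set $U'\supset C$ with compact closure in $U$. For large $R$, the finite sets $\{g\mid d(gp_n,p_n)\leq R,\ \varphi_n(g)\in U'\}$ give \ref{A1}. The elements that move $p_n$ at most $3D$ generate $G_n$, which gives \ref{A2}.
\end{example}

\subsection{Nilpotent Lie groups}\label{sec:nil}

A Lie bracket on $\R^r$ is \textit{triangular} if $[e_i,e_j]$ lies in the span of the vectors $e_m$ with $m>\max\{i,j\}$. The Baker--Campbell--Hausdorff formula, truncated at order $r$, then makes $\R^r$ a simply connected nilpotent Lie group. In these coordinates $x^k=kx$, and continuous morphisms are linear. A morphism from a lattice of such a group to another such group extends uniquely to a continuous morphism (Malcev; see \cite[Theorem 2.11]{Rag}).

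Consider an internal triangular bracket with bounded structure constants. The map
\[ (t_1,\ldots,t_r)\mapsto(t_1e_1)\cdots(t_re_r) \]
is a bijection. It and its inverse fix $0$ and are polynomial with bounded coefficients, so they preserve bounded points and infinitesimal points. Also, $|xy-x-y|=O(|x||y|)$ for bounded $x,y$. By induction on $m\in{}^*\mathbb{N}$,
\begin{equation}\label{eq:product}
|x_1\cdots x_m|\leq2\sum|x_i|\quad\text{whenever }\sum|x_i|\text{ is infinitesimal.}
\end{equation}

\subsection{Approximate groups}

Let $\sigma$ be an approximation of a Lie group $J$ of dimension $r$. Let $B$ be a small closed Euclidean ball around $0$ in its Lie algebra, with $\exp$ injective on $10B$. By \ref{A1} there is a symmetric internal set $\bA$ with
\[ \sigma^{-1}(\exp B)\subset\bA\subset\sigma^{-1}(\exp(1.001B)). \]
If $B$ is small enough, then $\sigma(\bA^4)\subset\exp(5B)$. Consequently, for standard $m$,
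\begin{equation}\label{eq:escape}
g,g^2,\ldots,g^m\in\bA^4\quad\Longrightarrow\quad\sigma(g)\in\exp(5B/m).
\end{equation}

\begin{theorem}\label{thm:bgt}
(Breuillard--Green--Tao, Zamora) If $B$ is small enough, then
\[ \bW:=\{g\in\bG\mid g^k\in\bA\text{ for all }k\in{}^*\Z\} \]
is a subgroup. If $\bW$ is trivial, there are $u_1,\ldots,u_r\in\bG$, unbounded positive numbers $\ell_1,\ldots,\ell_r$, and a standard $C\geq1$, such that:
\begin{enumerate}[label=\textbf{P.\arabic*}]
\item\label{P1} For $j<i$ one has $u_j^{-1}u_iu_j=u_iw$, where $w$ is a word in the letters $u_m^{\pm1}$ with $m>i$, and $u_m^{\pm1}$ occurs at most $C\ell_m/(\ell_i\ell_j)$ times.
\item\label{P2} The products $u_1^{k_1}\cdots u_r^{k_r}$ with $|k_i|\leq\ell_i/C$ are distinct.
\item\label{P3} $u_i^k\in\bA^4$ for $|k|\leq\ell_i$.
\item\label{P4} Each element of $\kker\sigma$ equals $u_1^{k_1}\cdots u_r^{k_r}$ for some $k_i=o(\ell_i)$.
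\end{enumerate}
\end{theorem}

In the terminology of \cite{BGT}, the set $\bA$ is a strong ultra approximate group with good model $\sigma$, by the proof of \cite[Proposition 7.3]{BGT}. The first assertion follows from the product estimate for the escape norm \cite[Theorem 8.1]{BGT}. The second is \cite[Theorem 7.1]{Z}, which refines \cite[Theorem 9.3]{BGT}.

\subsection{Covering spaces}

Covers are connected and carry the lifted length metric. Let $X$ be a proper geodesic space and $G\leq\iso(X)$ a closed subgroup with $\diam(X/G)\leq D$. A regular cover $\pi:\tilde X\to X$ with Galois group $L$ is $G$\textit{-invariant} if every element of $G$ lifts. All $\delta$-covers are $G$-invariant.

For such a cover, $\tilde X$ is proper, and the lifts form a closed subgroup $\tilde G\leq\iso(\tilde X)$ with $\tilde X/\tilde G=X/G$. The projection $\pi:\tilde G\to G$ is open and has discrete kernel $L$. The function $y\mapsto\inf_{\lambda\in L\setminus\{e\}}d(\lambda y,y)$ is positive, continuous and $\tilde G$-invariant. Hence there is $\varepsilon>0$ with
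\begin{equation}\label{eq:gap}
d(\lambda y,y)>10\varepsilon\quad\text{for all }y\in\tilde X,\ \lambda\in L\setminus\{e\}.
\end{equation}

We use three facts about compact presentations \cite[Section 8.A]{CH}. A locally compact group acting properly and cocompactly by isometries on a coarsely simply connected proper geodesic space is compactly presented. Quotients by compact normal subgroups preserve this property. If $E$ is compactly generated and $E/M$ is compactly presented, then $M$ is the normal closure of a compact set.

\begin{lemma}\label{lem:K}
If $G$ is pro-Lie and $\tilde X=\tilde X^\delta$, there is a compact normal subgroup $K\triangleleft\tilde G$ such that $K\cap L=\{e\}$ and $\tilde G/K$ is a compactly presented Lie group.
\end{lemma}

\begin{proof}
Choose a compact normal subgroup $K'\triangleleft G$ with $G/K'$ a Lie group, whose elements move the points of a fixed closed $D$-ball less than $\varepsilon$. By normality they move all points less than $\varepsilon$.

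Let $g$ be a lift of an element of $K'$. By (\ref{eq:gap}), for each $y$ either $d(gy,y)<\varepsilon$ or $d(gy,y)>9\varepsilon$. Since $\tilde X$ is connected, the alternative does not depend on $y$. The lifts of the first kind therefore form a compact normal subgroup $K$ that projects bijectively onto $K'$. The group $\tilde G/K$ covers $G/K'$, so it is a Lie group.

Finally, $\pi_1(\tilde X^\delta)$ is normally generated by loops in $\delta$-balls. So $\tilde X^\delta$ is coarsely simply connected, and $\tilde G/K$ is compactly presented.
\end{proof}

\section{Nearby Lie groups}\label{sec:malcev}

This section replaces an approximation of a Lie group by lattices in a convergent family of Lie groups.

\begin{proposition}\label{prop:nearby}
Let $\sigma:\bG_b\to J$ be an approximation of an $r$-dimensional Lie group. Let $a_1,\ldots,a_k\in J$ generate $J/J_0$, and let $F$ be the free group on $f_1,\ldots,f_k$. For $\alpha$-large $n$ there are
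\begin{itemize}
\item a finite normal subgroup $W_n\triangleleft G_n$, with $\bW\subset\kker\sigma$;
\item a group $N_n$ given by a triangular bracket on $\R^r$, a lattice $\Lambda_n\leq N_n$, and an action of $F$ on $N_n$ preserving $\Lambda_n$;
\item a surjective morphism $\rho_n$ from $\Delta_n:=\Lambda_n\rtimes F$ to $G_n/W_n$;
\end{itemize}
with the following properties. Let $\bD_b\leq\bD$ consist of the elements whose first coordinate is bounded and whose second coordinate is in $F$.
\begin{enumerate}[label=(\roman*)]
\item The structure constants of $\bN$ and the matrices of the $f_i^{\pm1}$ are bounded, and $\bLa$ is generated by infinitesimal non-zero multiples $\gamma_1,\ldots,\gamma_r$ of $e_1,\ldots,e_r$. Their standard parts define a Lie group $E=N\rtimes F$, and $\st:\bD_b\to E$ is an approximation.
\item $\rho$ maps $\bD_b$ onto $\bG_b/\bW$, and $\kker(\st)$ isomorphically onto $(\kker\sigma)/\bW$.
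\item On $\bD_b$ one has $\sigma\circ\rho=q\circ\st$, where $q:E\to J$ is a continuous morphism, $q(f_i)=a_i$, and $q|_N$ is the universal covering of $J_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\leavevmode
\step{1}{Removing small subgroups.}
Take $\bW$ from Theorem \ref{thm:bgt}. By (\ref{eq:escape}) it lies in $\kker\sigma$, and by its definition it contains every internal subgroup of $\kker\sigma$. It is thus normalized by $\bG_b$, and by \ref{A2} it is normal in $\bG$. After dividing by it we may assume that $\bW$ is trivial. Take $u_i,\ell_i$ from Theorem \ref{thm:bgt}, and put $\gamma_i:=e_i/\ell_i$.

\step{2}{Construction of $\bN$ and $\bLa$.}
By downward induction on $j$ we construct a triangular bracket with bounded structure constants on the span $\bN_j$ of $e_j,\ldots,e_r$. We require that the products $\gamma_j^{k_j}\cdots\gamma_r^{k_r}$ form a subgroup $\bLa_j$, which is then a lattice, and that $\gamma_i\mapsto u_i$ extend to an internal morphism $\rho:\bLa_j\to\bG$. The case $j=r+1$ is trivial.

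Assume this has been done for $j$. By Section \ref{sec:nil}, the product $\gamma_j^{k_j}\cdots\gamma_r^{k_r}$ is infinitesimal exactly when $k_i=o(\ell_i)$ for all $i$. By \ref{P2}, $\rho$ is injective on infinitesimal elements.

\medskip\noindent\textbf{Claim:} Let $g\in\bG$. Suppose that for each $i\geq j$ there is $\gamma_i'\in\bLa_j$ with $|\gamma_i'|=O(1/\ell_i)$ and $\rho(\gamma_i')=g^{-1}u_ig$. Then $\gamma_i\mapsto\gamma_i'$ extends to an endomorphism $\beta$ of $\bN_j$ with bounded matrix, and $\rho(\beta x)=g^{-1}\rho(x)g$ for all $x\in\bLa_j$.
\medskip

The group $\bLa_j$ has a polycyclic presentation with relations
\[ \gamma_i^{\mp1}\gamma_m\gamma_i^{\pm1}=\gamma_m\gamma_{m+1}^{k_{m+1}}\cdots\gamma_r^{k_r}\qquad(j\leq i<m). \]
The left side is infinitesimal, so $k_s=o(\ell_s)$ for each $s$. Replace every $\gamma_s$ by $\gamma_s'$. Both sides remain infinitesimal, and they have the same image under $\rho$, so they are equal. We obtain an endomorphism of $\bLa_j$, which extends to $\bN_j$. Its matrix is bounded because $\beta e_i=\ell_i\gamma_i'$. The last identity holds on generators, and the claim follows.

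Now let $g:=u_{j-1}$ and $\ell:=\ell_{j-1}$. By \ref{P1} and (\ref{eq:product}), the claim applies with $\gamma_i'=\gamma_iw_i$, where $w_i\in\bLa_{i+1}$ and $|w_i|=O(1/(\ell\ell_i))$. Then $\beta e_i-e_i$ lies in $\bN_{i+1}$ and has norm $O(1/\ell)$. So $\beta$ is a unipotent automorphism, and $\ell\log\beta$ is a bounded, strictly triangular derivation. Downward induction on $i$ gives $\gamma_i\in\beta(\bLa_j)$, so $\beta(\bLa_j)=\bLa_j$. Define
\[ [e_{j-1},x]:=-\ell(\log\beta)x\quad\text{for }x\in\bN_j. \]
This is a triangular bracket on $\bN_{j-1}$ with bounded structure constants, and $\gamma_{j-1}^{-1}x\gamma_{j-1}=\beta x$ for $x\in\bN_j$. Hence $\bLa_{j-1}=\langle\gamma_{j-1}\rangle\ltimes\bLa_j$, and $\rho$ extends to it. This completes the induction. Put $\bN:=\bN_1$ and $\bLa:=\bLa_1$.

\step{3}{The limit $N$ of the groups $N_n$ covers $J_0$.}
Let $\bLa_b$ and $\bLa_o$ be the subgroups of bounded and of infinitesimal elements of $\bLa$. Since the $\ell_i$ are unbounded, $\st:\bLa_b\to N$ is onto, with kernel $\bLa_o$. By \ref{P3} we have $\rho(\bLa_b)\subset\bG_b$. Together with (\ref{eq:escape}), the same property gives
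\[ \sigma(u_i^s)\in\exp(5B/m)\quad\text{whenever }m\text{ is standard and }m|s|\leq\ell_i. \]
Hence $\rho(\bLa_o)\subset\kker\sigma$, and by \ref{P4}, $\rho$ maps $\bLa_o$ isomorphically onto $\kker\sigma$.

It follows that $\sigma\circ\rho$ induces a morphism $q:N\to J$. The displayed estimate shows that each map $t\mapsto q(te_i)$ is continuous, so $q$ is continuous. By \ref{P2} and \ref{P4}, an element $\gamma_1^{k_1}\cdots\gamma_r^{k_r}$ with $|k_i|\leq\ell_i/C$ is sent into $\kker\sigma$ only if it is infinitesimal. So $q$ has discrete kernel. Since $\dim N=\dim J$, it is a covering of $J_0$.

\step{4}{The action of $F$.}
Let $g\in\bG_b$. Since $g^{-1}u_ig\in\kker\sigma$, it equals $\rho(\gamma_i')$ for some $\gamma_i'\in\bLa_o$. We check that $|\gamma_i'|=O(1/\ell_i)$.

Choose a standard $c>0$ such that $\kker q$ has no point of norm $c$, and put $m:=\lfloor c/|\gamma_i'|\rfloor$. If $\ell_i|\gamma_i'|$ were unbounded, then $m=o(\ell_i)$, and $\rho(m\gamma_i')=g^{-1}u_i^mg$ would lie in $\kker\sigma$. Then $\st(m\gamma_i')$ would be a point of $\kker q$ of norm $c$, a contradiction.

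The claim now gives a bounded endomorphism $\beta_g$ of $\bN$ preserving $\bLa$. The element $\beta_{g^{-1}}\beta_g\gamma_i$ is infinitesimal and has image $u_i$, so it equals $\gamma_i$. Thus $\beta_{g^{-1}}$ is the inverse of $\beta_g$.

Pick $g_i\in\bG_b$ with $\sigma(g_i)=a_i$. Define the action by $f_i^{-1}xf_i:=\beta_{g_i}x$, and extend $\rho$ and $q$ by $f_i\mapsto g_i$ and $f_i\mapsto a_i$. Properties (i) and (iii) are now clear. The group $\rho(\bD_b)$ contains $\kker\sigma$ and maps onto $J$, so it equals $\bG_b$. This proves (ii). By \ref{A2}, $\rho$ is surjective.
\end{proof}

\section{Lifting approximations}\label{sec:lift}

We now show that approximations pass to covering groups.

\begin{theorem}\label{thm:lift}
Let $\sigma:\bG_b\to G$ be an approximation, and $\pi:\tilde G\to G$ an open, continuous, surjective morphism with discrete kernel $L$. Assume there is a compact normal subgroup $K\triangleleft\tilde G$ such that $K\cap L=\{e\}$ and $H:=\tilde G/K$ is a compactly presented Lie group. Then there are extensions
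\[ 1\to L_n\to\tilde G_n\to G_n\to1 \]
and an approximation $\tilde\sigma:\tilde\bG_b\to\tilde G$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\tilde\bG_b$ projects onto $\bG_b$, the map $\tilde\sigma$ covers $\sigma$, and it restricts to an isomorphism $\mathbf{L}\cap\tilde\bG_b\to L$.
\item If $L'\leq L$ is generated by finitely many conjugacy classes of $\tilde G$, then $L_n$ has a normal subgroup isomorphic to $L'$ for $\alpha$-large $n$.
\item If $H$ is connected and simply connected, then for $\alpha$-large $n$ the group $L_n$ is finitely generated, torsion free and nilpotent, has Hirsch length at most $\dim H$, and contains a central copy of $L$.
\end{enumerate}
\end{theorem}

Put $J:=G/\pi(K)$. Then $H\to J$ is a covering of Lie groups with kernel $L$, and $\tilde G$ is the fiber product $G\times_JH$. Choose $h_1,\ldots,h_k\in H$ that generate $H/H_0$, with $k=0$ if $H$ is connected. Apply Proposition \ref{prop:nearby} to the induced approximation of $J$ and to the images of the $h_i$.

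The map $q|_N$ lifts uniquely to a morphism $\tilde q:N\to H$. By uniqueness, $\tilde q(f_i^{-1}xf_i)=h_i^{-1}\tilde q(x)h_i$. So $f_i\mapsto h_i$ extends it to a surjective morphism $\tilde q:E\to H$ covering $q$. Put
\[ M:=\kker\tilde q\ \leq\ M':=\kker q. \]
These are discrete normal subgroups of $E$, so they centralize $N$, and $M'/M\cong L$. Call a subgroup of $M'$ \textit{admissible} if it is the normal closure in $E$ of a finite set. Equivalently, it is generated by the $F$-conjugates of a finite set. Since $H$ is compactly presented, $M$ is admissible.

By Proposition \ref{prop:nearby}(ii), $\st$ restricts to an isomorphism $\kker\rho\cap\bD_b\to M'$. Denote its inverse by $\theta$. It commutes with conjugation by $F$. For $m\in M'$, the element $\gamma_i\theta(m)\gamma_i^{-1}$ lies in $\kker\rho$ and has standard part $m$, so it equals $\theta(m)$. Conjugation by $\theta(m)$ is therefore a linear map of $\bN$ fixing a basis. Hence
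\begin{equation}\label{eq:central}
\theta(m)\text{ centralizes }\bN.
\end{equation}

The morphism $\theta$ takes values in an ultraproduct. The key point is that it comes from morphisms defined at finite $n$.

\begin{lemma}\label{lem:hilbert}
Let $M''\leq M'$ be admissible. For $\alpha$-large $n$ there is an injective $F$-equivariant morphism $\theta_n:M''\to\kker\rho_n$, whose image centralizes $N_n$ and is normal in $\Delta_n$, such that $\theta(m)=(\theta_n(m))_n$ for each $m\in M''$. Two such sequences agree for $\alpha$-large $n$.
\end{lemma}

\begin{proof}
Let the $F$-conjugates of $m_1,\ldots,m_s$ generate $M''$. Represent $\theta(m_i)$ by a sequence $m_{i,n}\in\kker\rho_n$, with the same $F$-coordinate as $m_i$. Let $\xi_n\in\R^t$ be the vector that lists
\begin{itemize}
\item the structure constants of $N_n$,
\item the entries of the matrices by which $f_1^{\pm1},\ldots,f_k^{\pm1}$ act on $N_n$,
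\item the $\R^r$-coordinates of $m_{1,n},\ldots,m_{s,n}$.
\end{itemize}
The number $t$ does not depend on $n$.

Let $w$ be an ordinary finite word in the symbols $fm_i^{\pm1}f^{-1}$, with $f\in F$. Let $w_n\in\Delta_n$ be its value after substituting $m_{i,n}$ for $m_i$. The $F$-coordinate of $w_n$ does not depend on $n$. By the truncated Baker--Campbell--Hausdorff formula, its $\R^r$-coordinate is $P_w(\xi_n)$, where $P_w:\R^t\to\R^r$ is a polynomial map that does not depend on $n$.

Let $\mathcal{R}$ be the set of words that are trivial in $M''$. Since $\theta$ is an equivariant morphism, each $w\in\mathcal{R}$ satisfies $P_w(\xi_n)=0$ for $\alpha$-large $n$. By Hilbert's basis theorem, the ideal generated by the components of all $P_w$ with $w\in\mathcal{R}$ is generated by finitely many of them. Hence, for $\alpha$-large $n$, we have $w_n=e$ \textit{simultaneously for all} $w\in\mathcal{R}$.

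For these $n$, the assignment $w\mapsto w_n$ is a well defined equivariant morphism $\theta_n:M''\to\kker\rho_n$, and the sequence $\theta_n$ represents $\theta$. By (\ref{eq:central}) applied to $m_1,\ldots,m_s$, the image centralizes $N_n$. It is also normalized by $F$, so it is normal in $\Delta_n$. Uniqueness holds because $\theta_n$ is determined by the values $\theta_n(m_i)$.

Since $\theta_n$ preserves the $F$-coordinate, its kernel lies in $M''\cap N$. This is a discrete subgroup of the center of $N$, so it is the integer span of linearly independent vectors $z_1,\ldots,z_a$. The vectors $\theta_n(z_i)$ are central in $N_n$ and ultraconverge to $z_i$. They are thus linearly independent for $\alpha$-large $n$, and $\theta_n(\sum k_iz_i)=\sum k_i\theta_n(z_i)$. Therefore $\theta_n$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}:]
Apply Lemma \ref{lem:hilbert} to $M$, and define
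\[ M_n:=\theta_n(M),\qquad\Gamma_n:=\Delta_n/M_n,\qquad L_n:=(\kker\rho_n)/M_n. \]
Let $\tilde G_n$ be the fiber product of $G_n$ and $\Gamma_n$ over $G_n/W_n$. It is an extension of $G_n$ by $L_n$.

In (b), the preimage $M''\leq M'$ of $L'$ is admissible. By Lemma \ref{lem:hilbert}, $\theta_n$ extends injectively to $M''$, and $\theta_n(M'')/M_n\cong L'$ is normal in $L_n$.

In (c), the groups $F$ and $M$ are trivial, so $L_n\leq\Lambda_n$. The group $L=M'$ is discrete and central in $N$, hence admissible, and $\theta_n(L)$ is the required central copy.

To define $\tilde\sigma$, we first show that
\begin{equation}\label{eq:bounded}
\mathbf{M}\cap\bD_b=\theta(M),
\end{equation}
where $\mathbf{M}$ is the ultraproduct of the groups $M_n$. Suppose $(\theta_n(m_n))_n$ lies in $\bD_b$, with $m_n\in M$. Then it equals $\theta(m')$ for some $m'\in M'$. Apply Lemma \ref{lem:hilbert} to the normal closure of $M\cup\{m'\}$. Injectivity gives $m'=m_n\in M$ for $\alpha$-large $n$. This proves one inclusion, and the other is clear.

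Let $\bGa_b$ be the image of $\bD_b$ in $\bGa$. By (\ref{eq:bounded}), the map $\tilde q\circ\st$ descends to a surjective morphism $\tau:\bGa_b\to H$. It sends $\mathbf{L}\cap\bGa_b\cong\theta(M')/\theta(M)$ isomorphically onto $L$.

The map $\tau$ satisfies \ref{A1}. Given $C\subset U\subset H$, choose a compact set $C'\subset E$ with $\tilde q(C')=C$, and apply \ref{A1} for $\st$ to $C'\subset\tilde q^{-1}(U)$. The image of the resulting set lies in $\tau^{-1}(U)$. It contains $\tau^{-1}(C)$, because representatives can be adjusted by elements of $\theta(M)$.

Finally, put
\[ \tilde\bG_b:=\tilde\bG\cap(\bG_b\times\bGa_b),\qquad\tilde\sigma:=(\sigma,\tau):\tilde\bG_b\to G\times_JH=\tilde G. \]
Property (a) follows from the above and Proposition \ref{prop:nearby}(ii), and it implies that $\tilde\sigma$ is onto. For \ref{A1}, cover the given compact set by finitely many small products of compact sets, and use \ref{A1} in each factor. For \ref{A2}, note that $\tilde\bG$ is generated by $\bW\times\{e\}$ and by lifts of the images of the $\gamma_i$ and $f_i$, all of which lie in $\tilde\bG_b$.
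\end{proof}

\section{Constructing the covering spaces}\label{sec:covers}

We return to the setting of Example \ref{ex:limit}.

\begin{proposition}\label{prop:cover}
Let $\pi:\tilde X\to X$ be a $G$-invariant cover with group of lifts $\tilde G$. Let $\tilde G_n$, $L_n$ and $\tilde\sigma$ satisfy Theorem \ref{thm:lift}(a). Then for $\alpha$-large $n$ there are connected regular covers $\tilde X_n\to X_n$ with Galois groups $L_n$, whose ultralimit is $\tilde X$.
\end{proposition}

\begin{proof}
Let $\tilde G_n$ act on $X_n$ through $G_n$. Take $\varepsilon$ as in (\ref{eq:gap}), and a finite set $V\subset\tilde X$, containing a lift $\tilde p$ of $p$, such that $\tilde GV$ is $\varepsilon/2$-dense. For $v\in V$ choose points $v_n\in X_n$ converging to $\pi(v)$, with $v_n=p_n$ for $v=\tilde p$. For $\alpha$-large $n$, the balls $B(gv_n,3\varepsilon/4)$ with $g\in G_n$ and $v\in V$ cover the closed $D$-ball around $p_n$, and hence all of $X_n$.

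\step{1}{Gluing.}
Let $v,w\in V$, and let $g\in\bG$ satisfy $d(v_n,g_nw_n)<2\varepsilon$ for $\alpha$-large $n$. Then $g\in\bG_b$. By (a), $\tilde\sigma$ matches the lifts of $g$ in $\tilde\bG_b$ bijectively with the lifts of $\sigma(g)$ in $\tilde G$. By (\ref{eq:gap}), exactly one lift $s$ satisfies $d(v,\tilde\sigma(s)w)\leq2\varepsilon$, and for all others this distance exceeds $8\varepsilon$.

Let $\bS(v,w)$ be the set of these distinguished lifts. It is internal. Indeed, apply \ref{A1} to the subsets of $\tilde G$ defined by $d(v,hw)\leq2\varepsilon$ and by $d(v,hw)<3\varepsilon$, and intersect the resulting set with the internal condition $d(v_n,s_nw_n)<2\varepsilon$. The following statements hold in the ultraproduct by the triangle inequality, and hence for $\alpha$-large $n$.
\begin{enumerate}[label=\textbf{S.\arabic*}]
\item\label{S1} $S_n(v,w)$ consists of exactly one lift of each $g\in G_n$ with $d(v_n,gw_n)<2\varepsilon$.
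\item\label{S2} $e\in S_n(v,v)$ and $S_n(w,v)=S_n(v,w)^{-1}$.
\item\label{S3} If $s\in S_n(u,v)$, $t\in S_n(v,w)$ and $d(u_n,stw_n)<2\varepsilon$, then $st\in S_n(u,w)$.
\end{enumerate}

For $(g,v)\in\tilde G_n\times V$, let the \textit{chart} $U(g,v)$ be a copy of $B(gv_n,\varepsilon)$. Call $U(g,v)$ and $U(h,w)$ \textit{adjacent} if $g^{-1}h\in S_n(v,w)$. Form $\tilde X_n$ from the disjoint union of the charts by identifying the points of adjacent charts that lie over the same point of $X_n$. By \ref{S2} and \ref{S3}, this is an equivalence relation.

By \ref{S1}, the preimage of $B(gv_n,\varepsilon)$ is the disjoint union of the open sets $U(\lambda g,v)$ with $\lambda\in L_n$. So $\tilde X_n\to X_n$ is a covering map. The group $\tilde G_n$ acts on $\tilde X_n$ with $hU(g,v)=U(hg,v)$, and $L_n$ acts simply transitively on each fiber.

\step{2}{$\tilde X_n$ is connected.}
Since $X_n$ is geodesic, the charts are connected, and two charts meet exactly when they are adjacent. Let $g\in\tilde\bG_b$ and $v\in V$. As $\tilde X$ is connected, there is a finite chain of points $\tilde\sigma(g^i)v^i$, with $g^i\in\tilde\bG_b$ and $v^i\in V$, which starts with the pair $(e,\tilde p)$, ends with $(g,v)$, and has consecutive distances less than $2\varepsilon$. Here the superscripts are indices. For $\alpha$-large $n$ the corresponding charts are consecutively adjacent. So $U(g_n,v)$ lies in the component $\mathcal{C}_n$ of $U(e,\tilde p)$.

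By \ref{A2} and \L o\'s's theorem, for $\alpha$-large $n$ the component $\mathcal{C}_n$ contains all charts $U(e,v)$, and it is preserved by a generating set of $\tilde G_n$. Hence it contains every chart.

\step{3}{The ultralimit is $\tilde X$.}
Base $\tilde X_n$ at the point of $U(e,\tilde p)$ over $p_n$. Say that a point of $U(g,v)$ is \textit{deep} in it if it lies over $B(gv_n,3\varepsilon/4)$. Every point is deep in some chart. Consider a sequence of points at bounded distance from the base points. Cutting geodesics into pieces of length at most $\varepsilon/4$, we see that the points are deep in charts $U(g_n,v)$ with $g\in\tilde\bG_b$. Send the sequence to the point of $B(\tilde\sigma(g)v,\varepsilon)$ that lies over the limit of its projections to $X_n$.

The centers $\tilde\sigma(g)v$ attached to adjacent charts are within $2\varepsilon$ of each other. By (\ref{eq:gap}), we get a well defined map from the ultralimit to $\tilde X$. If two sequences have the same image, their centers are within $3\varepsilon/2$. Their charts are then adjacent, so the sequences define the same point of the ultralimit. The chains in Step 2 show that the map is onto. In each chart it commutes with the projections to $X$, so it is a local isometry. A bijective local isometry between geodesic spaces is an isometry.
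\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}:]
Let $\alpha$ be any non-principal ultrafilter. The limit group $G$ is pro-Lie, so by Lemma \ref{lem:K}, Theorem \ref{thm:lift} applies to $\tilde X^\delta$. Proposition \ref{prop:cover} gives covers $\tilde X_n$ with Galois groups $L_n$. Their ultralimit $\tilde X^\delta$ is proper, so they converge to it along $\alpha$.

A deck transformation that moves some point at most $R$ is conjugate in $\tilde G$ to one that moves $\tilde p$ at most $R+2D$. There are finitely many of the latter. Hence $\pi_1^\delta(X;R)$ is generated by finitely many conjugacy classes of $\tilde G$, and Theorem \ref{thm:lift}(b) applies to it. Also, only finitely many such subgroups occur as $R$ ranges over a bounded interval.

Fix $m\in\mathbb{N}$. Consider the indices $n$ for which $X_n$ has a connected regular cover that is $1/m$-close to $\tilde X^\delta$ and whose Galois group contains a normal copy of $\pi_1^\delta(X;R)$ for each $R\leq m$. We have shown that this set belongs to every non-principal ultrafilter, so it is cofinite. Letting $m$ grow slowly with $n$ finishes the proof.
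\end{proof}

\section{Almost homogeneous spaces}\label{sec:ah}

Here we prove Theorem \ref{thm:betti}. Passing to a subsequence, assume $b_1(X_n)=b$ for all $n$. We use two results from \cite{Z}.

First, the groups $G_n$ can be chosen with $\diam(X_n/G_n)\to0$ and with the following property. For each $\eta>0$ there is $s$ such that, for large $n$, the $s$-th term of the lower central series of $G_n$ moves all points at most $\eta$ \cite[Lemma 3.2]{Z}.

Second, if a locally compact group with a left invariant geodesic metric is not a Lie group, then it has quotients by compact normal subgroups that are Lie groups of arbitrarily large dimension \cite[Corollary 2.20]{Z}.

\begin{proof}[Proof of Theorem \ref{thm:betti}:]
Let $G$ be the limit group of Example \ref{ex:limit}. It acts transitively on $X$. The first step follows \cite[Sections 3 and 5]{Z}.

\step{1}{$G$ is connected and pro-Lie, and it acts simply transitively.}
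An open subgroup of $G$ has open orbits, so it is transitive. Since the stabilizer $G_p$ is compact, the subgroup has finite index. By van Dantzig's theorem, $G/G_0$ is compact, and by the Gleason--Yamabe theorem \cite{MZ}, $G$ is pro-Lie. The group $G_0$ is the intersection of the open subgroups, so by compactness of $G_p$ it is transitive as well.

Let $K\triangleleft G$ be compact with $G/K$ a Lie group. By the choice of the groups $G_n$, some term of the lower central series of $G/K$ lies in a neighborhood without non-trivial subgroups. So $G/K$ is nilpotent. Then $\Ad(G_p)$ is a compact group of unipotent maps of its Lie algebra, hence trivial, and $[G_p,G_0]\subset K$. Since $K$ can be arbitrarily small, $G_p$ commutes with the transitive group $G_0$. Therefore $G_p$ is trivial, and we can identify $X$ with $G=G_0$.

\step{2}{Bounding the Lie quotients.}
For $K$ as above, write $G/K=N/Z$, where $N$ is simply connected and nilpotent, and $Z\cong\Z^a$ is discrete and central. Then $G/K$ is homeomorphic to $\mathbb{T}^a\times\R^d$. The quotient of $G/K$ by its maximal torus is the quotient of $G$ by its largest compact subgroup. So $d$ does not depend on $K$.

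The fiber product $G\times_{G/K}N$ covers $G$, so it is locally connected. Its identity component $\tilde G$ is open, and therefore maps onto both $G$ and $N$. It has finite index, because the kernel of the projection to $N$ is compact. Hence $\tilde G\to G=X$ is a $G$-invariant cover whose Galois group $L$ has finite index in $Z$, so $L\cong\Z^a$. The kernel of $\tilde G\to N$ is compact and meets $L$ trivially.

We can thus apply Theorem \ref{thm:lift}(c) and Proposition \ref{prop:cover}. For $\alpha$-large $n$, the group $\pi_1(X_n)$ has a finitely generated torsion free nilpotent quotient $L_n$, of Hirsch length at most $a+d$, with a central subgroup $\Z^a$. The Malcev Lie algebra $\mathfrak{l}$ of $L_n$ then has a central subspace of dimension $a$ and codimension $c\leq d$. So $\dim[\mathfrak{l},\mathfrak{l}]\leq\binom{c}{2}$, and
\[ b\geq\dim\mathfrak{l}/[\mathfrak{l},\mathfrak{l}]\geq a+c-\binom{c}{2}=a-\frac{c(c-3)}{2}. \]
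This gives (\ref{eq:betti}) for $G/K$. If $b=0$, then the nilpotent algebra $\mathfrak{l}$ is perfect, so it vanishes and $a=0$.

The dimensions $a+d$ of the quotients $G/K$ are therefore bounded, and $G$ is a Lie group. Taking $K$ trivial in Step 2 completes the proof.
\end{proof}

\section{A limit that is not simply connected}\label{sec:example}

This last section contains the proof of Theorem \ref{thm:example}. The idea of twisting double covers along the level sets of $F_2\times F_2\to\Z$ is taken from work of de la Salle and Tessera on local to global rigidity \cite{dlST}. The loops that detect the twist are those of Bestvina--Brady \cite{BB}.

\begin{proof}[Proof of Theorem \ref{thm:example}:]
Let $Q:=F(a,b)\times F(c,d)$, and let $Y$ be the product of the two Cayley trees. Let the \textit{height} $h:Q\to\Z$ be the morphism that sends the four generators to $1$. Each square of $Y$ has vertices $q,qs,qt,qst$, with $s\in\{a,b\}$ and $t\in\{c,d\}$. We say that it has \textit{type} $(s,t)$ and \textit{height} $h(q)$. Let $Y_j$ be the subgraph formed by the edges that join heights $j$ and $j+1$.

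Let $Z$ be a unit equilateral triangle with its sides glued according to the word $xxx$, and let $z$ be its vertex. A reflection of the triangle induces an isometric involution of $Z$ that fixes $z$ and inverts $\pi_1(Z)=\Z/3$.

\step{1}{The spaces and the groups.}
Since $Y$ is contractible and $2$-dimensional, the boundaries of the squares form a basis of $H_1(Y^{(1)};\Z/2)$. For $k\in\Z/2n$, let $P_k\to Y^{(1)}$ be the double cover whose monodromy around a square is non-trivial exactly when the square has type $(b,d)$ and height congruent to $k$. For $j\in\Z$, consider the bundle
\[ B_j:=(P_{j+n}|_{Y_j})\times_{\Z/2}Z\longrightarrow Y_j. \]
The point $z$ defines a section. Let $X_n$ be obtained by gluing each $B_j$ to $Y$ along this section, with the product metric over each edge. Let $p_n$ be the identity vertex of $Y$.

Each $q\in Q$ lifts in two ways to an isomorphism $P_k\to P_{k+h(q)}$. An element $q$ together with a lift for each $k$ determines an isometry of $X_n$. These isometries form an extension $G_n$ of $Q$ by $(\Z/2)^{2n}$. This group is discrete and transitive on the vertices of $Y$, so the sequence is uniformly cocompact.

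\step{2}{$X_n$ is simply connected.}
Let $C$ be a component of $Y_j$. The fundamental group of $B_j|_C$ is $\Z/3\rtimes\pi_1(C)$, and $\pi_1(C)$ is killed in $Y$. If $P_{j+n}$ is non-trivial over $C$, this imposes the relation $x=x^{-1}$, which kills $\Z/3$. By van Kampen's theorem, it suffices to prove that $P_{j+n}$ is non-trivial over each $C$. The group $\kker h$ permutes these components transitively and preserves the class of $P_{j+n}$. So it suffices to find one loop in $Y_j$ with non-trivial monodromy.

In the first tree take the line through the vertices $a^m$ and $ba^m$, and in the second the line through $c^m$ and $dc^m$, where $m\geq0$. Translate their product by an element of height $j-n$. We obtain a plane in $Y$ whose vertex $(x,y)\in\Z^2$ has height $j-n+|x|+|y|$.

Let $\Omega$ be the union of the squares of this plane with height less than $j$. An edge joining heights $i$ and $i+1$ borders two squares of the plane, of heights $i,i$ or $i-1,i$. Hence the loop $\partial\Omega$ lies in $Y_j$. The region $\Omega$ contains exactly one square of type $(b,d)$, and its height is $j-n\equiv j+n\pmod{2n}$. So $P_{j+n}$ has non-trivial monodromy along $\partial\Omega$.

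\step{3}{The limit.}
Let $X$ be obtained in the same way from the trivial bundles $Y_j\times Z$. Let $Y(R)$ be the product of the balls of integer radius $R$ in the two trees. It is simply connected, and its vertices have heights in $[-2R,2R]$. If $n>4R$ and $|j|\leq2R$, no square of $Y(R)$ has height congruent to $j+n$ modulo $2n$. So $P_{j+n}$ is trivial over the $1$-skeleton of $Y(R)$, and the parts of $X_n$ and $X$ over $Y(R)$ are isomorphic. Hence $X_n$ converges to $X$.

Finally, collapse $Y$ to $z$ and project each $Y_j\times Z$ to $Z$. This defines a retraction of $X$ onto a copy of $Z$, so $\pi_1(X)$ surjects onto $\Z/3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} H. Abels, \textit{An example of a finitely presented solvable group.} Homological group theory, London Math. Soc. Lecture Note Ser. \textbf{36} (1979), 205--211.

\bibitem{BMR} G. Baumslag, A. Myasnikov and V. Remeslennikov, \textit{Algebraic geometry over groups I.} J. Algebra \textbf{219} (1999), 16--79.

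\bibitem{BB} M. Bestvina and N. Brady, \textit{Morse theory and finiteness properties of groups.} Invent. Math. \textbf{129} (1997), 445--470.

\bibitem{BGT} E. Breuillard, B. Green and T. Tao, \textit{The structure of approximate groups.} Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{116} (2012), 115--221.

\bibitem{CN} T. Colding and A. Naber, \textit{Sharp H\"older continuity of tangent cones for spaces with a lower Ricci curvature bound and applications.} Ann. of Math. (2) \textbf{176} (2012), 1173--1229.

\bibitem{CH} Y. Cornulier and P. de la Harpe, \textit{Metric geometry of locally compact groups.} EMS Tracts in Mathematics \textbf{25}, 2016.

\bibitem{dlST} M. de la Salle and R. Tessera, \textit{Characterizing a vertex-transitive graph by a large ball.} J. Topol. \textbf{12} (2019), 705--743.

\bibitem{FY} K. Fukaya and T. Yamaguchi, \textit{The fundamental groups of almost non-negatively curved manifolds.} Ann. of Math. (2) \textbf{136} (1992), 253--333.

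\bibitem{MZ} D. Montgomery and L. Zippin, \textit{Topological transformation groups.} Interscience, 1955.

\bibitem{NSZ} J. N\'u\~nez-Zimbr\'on, J. Santos-Rodr\'iguez and S. Zamora, \textit{Non-collapsed eGH convergence and dimension.} arXiv:2509.22821.

\bibitem{PR} J. Pan and X. Rong, \textit{Ricci curvature and isometric actions with scaling nonvanishing property.} Preprint, 2018.

\bibitem{Rag} M. S. Raghunathan, \textit{Discrete subgroups of Lie groups.} Springer, 1972.

\bibitem{SW1} C. Sormani and G. Wei, \textit{Hausdorff convergence and universal covers.} Trans. Amer. Math. Soc. \textbf{353} (2001), 3585--3602.

\bibitem{W1} J. Wang, \textit{Ricci limit spaces are semi-locally simply connected.} arXiv:2104.02460.

\bibitem{W2} J. Wang, \textit{On the limit of simply connected manifolds with discrete isometric cocompact group actions.} arXiv:2307.07658.

\bibitem{W3} J. Wang, \textit{Fibrations and nilpotent collapsing structure.} arXiv:2611.23726.

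\bibitem{Z} S. Zamora, \textit{Limits of almost homogeneous spaces and their fundamental groups.} Groups Geom. Dyn. \textbf{18} (2024), 761--798. Numbering follows arXiv:2007.01985.

\end{thebibliography}
\end{document}
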